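\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{chngcntr}
\usepackage{hyperref}

\counterwithout{subsection}{section}
\counterwithin{equation}{subsection}
\renewcommand{\thesection}{\Alph{section}}
\newcommand{\newpar}{\subsection{}}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{conjecture}[equation]{Conjecture}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\OX}{\mathcal{O}_X}
\newcommand{\abs}[1]{\lvert #1 \rvert}
\newcommand{\fu}{f^{\ast}}
\newcommand{\gu}{g^{\ast}}

\begin{document}

\title{Fiber products and a theorem by Schnell}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f \colon X \to Y$ be an algebraic fiber space whose general fiber has
nonnegative Kodaira dimension, with $K_Y$ pseudo-effective, and let $H$ be ample on
$Y$. Schnell proved that if $mK_X - \fu H$ is pseudo-effective for one value of $m$,
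then it is effective for all large and divisible $m$. We give a short proof by applying
the Ohsawa-Takegoshi theorem, in its 1988 form, to a single fiber power of $X$. The
proof needs no positivity theorem for direct images or relative canonical bundles,
and no vanishing theorem.
\end{abstract}

\maketitle

\section{Introduction}

\newpar
Let $f \colon X \to Y$ be an algebraic fiber space, that is, a surjective morphism with
connected fibers between smooth complex projective varieties, and write $F$ for a
general fiber. Campana and Peternell \cite{CP} conjectured that
$\kappa(X) \geq \kappa(X,D)$ whenever $D$ is effective and $mK_X - D$ is
pseudo-effective for some $m \geq 1$. Schnell \cite[\S\S4--10]{Schnell} split their
conjecture into two parts. One is the non-vanishing conjecture, and the other concerns
fiber spaces.

\begin{conjecture}[Schnell] \label{conj:S}
Assume that $\kappa(F) \geq 0$, and that $m_0 K_X - \fu H$ is pseudo-effective for an
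ample divisor $H$ on $Y$ and an integer $m_0 \geq 1$. Then $mK_X - \fu H$ has a nonzero
section for all sufficiently large and divisible $m$.
\end{conjecture}

His main result \cite[Thm.~12.1]{Schnell} is that this holds when $K_Y$ is
pseudo-effective.

\newpar
This note gives a simpler proof of that result, which appears below as
Theorem~\ref{thm:main}. Schnell's argument combines the semi-positive metric on twisted
relative pluricanonical bundles of P\u{a}un and Takayama \cite{PT}, the vanishing
theorem of Fujino and Matsumura \cite{FM}, and an effective non-vanishing theorem on
$Y$. We use none of the three. Beyond basic facts about plurisubharmonic functions, our
only tool is the Ohsawa-Takegoshi theorem on a Stein manifold, and the value of its
constant plays no role. That theorem is already one of the ingredients in \cite{PT}.

\newpar
There are other routes to Schnell's theorem. The vanishing theorems can be traded for
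the Ohsawa-Takegoshi theorem, as in the extension result that Deng
\cite[\S2.4]{Deng} gives following Cao, but that result still starts from the
positivity of the relative pluricanonical Bergman metric. Kim \cite{Kim} weakens the
hypothesis on $K_Y$ by combining \cite{PT} with the canonical bundle formula. Two
preprints give proofs of Conjecture~\ref{conj:S} for arbitrary $Y$, working through the
case $\kappa(F) = 0$. Zou \cite{Zou} treats that case with the canonical bundle formula
and a Bergman-type metric on its moduli part; he also revisits Schnell's argument, and
uses the Ohsawa-Takegoshi theorem to produce sections. The preprint \cite{OpenAI}
deduces the conjecture from the existence of good minimal models, for which it relies
on a companion paper about abundance. These results go further than
Theorem~\ref{thm:main}, and use considerably more machinery.

\newpar
The individual devices used here are known. The fiber product trick is due to Viehweg
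\cite{Viehweg}. It was combined with the Ohsawa-Takegoshi theorem by Deng, Wang, Zhang
and Zhou \cite{DWZZ} and by Wu \cite{Wu}, in order to prove positivity of direct images.
Berndtsson and P\u{a}un \cite{BP} used local $L^2$ extension to control what happens near
singular fibers. Lowering a twist with the help of a fractional power of a section that
one already has is an idea from \cite{Viehweg} and \cite{PS}. From \cite{Schnell} we keep
the plan of paying for a fixed twist by $H$ with a fixed multiple of $m_0K_X - \fu H$,
whose singularities become harmless on a fiber after taking a high root. Our
contribution is to arrange these devices so that they produce the required section
directly, without proving a positivity theorem on the way.

\section{Extending powers of a section}

\newpar \label{par:facts}
We write line bundles additively. A \emph{psh weight} on a line bundle is a singular
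hermitian metric $e^{-\theta}$ such that, in every local frame, $\theta$ is a locally
integrable plurisubharmonic function; in particular, $\theta$ is locally bounded from
above. A nonzero section $s$ defines the psh weight $\log \abs{s}^2$. A linear
combination of psh weights with nonnegative rational coefficients is a psh weight on the
corresponding combination of line bundles. We need three textbook facts.
\begin{enumerate}
\item[(a)] A pseudo-effective line bundle on a smooth projective variety has a psh
weight \cite[Prop.~4.2]{Dem92}.
\item[(b)] If $\varphi$ is a psh weight on a line bundle over a compact complex manifold,
then $e^{-\delta \varphi}$ is locally integrable for all small enough $\delta > 0$
(Skoda \cite{Skoda}; see \cite[Lem.~5.6]{Dem12}).
\item[(c)] A square-integrable holomorphic form of top degree, defined on the complement
of a nowhere dense analytic subset, extends holomorphically across that subset.
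\end{enumerate}

\newpar
For a holomorphic form $\alpha$ of top degree $d$, put
$\abs{\alpha}^2 = i^{d^2} \alpha \wedge \bar{\alpha}$. For a map $h = (h_1, \dotsc, h_c)$,
put $dh = dh_1 \wedge \dotsb \wedge dh_c$. We use the extension theorem of \cite{OT} in
the following form. It is the main theorem of \cite{Ohsawa}, for the trivial vector bundle
and $\varepsilon = 1$.

\begin{theorem}[Ohsawa-Takegoshi] \label{thm:OT}
Let $\Omega$ be a Stein manifold, $\theta$ a plurisubharmonic function on $\Omega$, and
$h \colon \Omega \to \CC^c$ a holomorphic submersion. Let $\alpha$ be a holomorphic form of
top degree on $S = h^{-1}(0)$ with $\int_S \abs{\alpha}^2 e^{-\theta} < \infty$. Then there
is a holomorphic form $\beta$ of top degree on $\Omega$ such that
\[
	\beta = \alpha \wedge dh \ \text{ along } S
	\qquad \text{and} \qquad
	\int_{\Omega} \frac{\abs{\beta}^2 e^{-\theta}}{(1 + \abs{h}^2)^{c+1}} < \infty.
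\]
\end{theorem}

\newpar
Let $f \colon X \to Y$ be an algebraic fiber space with $n = \dim Y \geq 1$, let $H$ be very
ample on $Y$, and let $F$ be the fiber over a regular value $y$. Line bundles that come
from $Y$ are trivial on $F$, and we trivialize them there without comment; the choices
only affect nonzero constant factors.

The point of the next statement is that $K_Y + (n+1)H$ occurs only once, however large
$N$ is. Results of this type are usually derived from the positivity of Bergman metrics;
compare \cite[Cor.~0.2]{BP} and \cite[\S2.4]{Deng}.

\begin{proposition} \label{prop:powers}
Let $L$ be a line bundle on $X$, let $A$ be a line bundle on $Y$, and let $\theta$ be a psh
weight on $NL + \fu A$, where $N \geq 2$. If $u \in H^0(F, K_F + L\vert_F)$ satisfies
$\int_F \abs{u}^2 e^{-\theta/N} < \infty$, then $u^N$ extends to a global section of
\begin{equation} \label{eq:bundle}
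	N(K_{X/Y} + L) + \fu \bigl( A + K_Y + (n+1)H \bigr).
\end{equation}
\end{proposition}

\begin{proof}
We apply Theorem~\ref{thm:OT} twice: once to construct the section on a Zariski-open set,
and once to show that it has no poles.

\smallskip
\emph{Construction.}
Choose $\sigma_0, \dotsc, \sigma_n \in H^0(Y,H)$ such that $\sigma_0(y) \neq 0$ and
$t = (\sigma_1/\sigma_0, \dotsc, \sigma_n/\sigma_0)$ is a coordinate system centered at $y$.
Let $Y_0$ be a Zariski-open neighborhood of $y$, consisting of regular values of $f$, on
which $A$ is trivial, $\sigma_0$ has no zeros, and $t$ is \'etale and vanishes only at $y$.
Let $X_0 \subseteq f^{-1}(Y_0)$ be an affine open set that meets $F$ and on which $L$ is
trivial. The fiber power
\[
	W = \bigl\{ (x_1, \dotsc, x_N) \in X_0^N \bigm| f(x_1) = \dotsb = f(x_N) \bigr\}
\]
is smooth and affine. Write $p_i$ for the projections from $X^N$, and $g \colon W \to Y$ for
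the common value of the maps $f \circ p_i$. The line bundle
$M = \sum_i p_i^{\ast} L + \gu A$ on $W$ is trivial, and it carries the psh weight
$\Theta = \frac{1}{N} \sum_i p_i^{\ast} \theta$.

The zero set of the submersion $t \circ g \colon W \to \CC^n$ is $(F \cap X_0)^N$. On it we
have the $M$-valued form $\alpha = p_1^{\ast} u \wedge \dotsb \wedge p_N^{\ast} u$, and by
Fubini's theorem
\[
	\int_{(F \cap X_0)^N} \abs{\alpha}^2 e^{-\Theta}
	= \left( \int_F \abs{u}^2 e^{-\theta/N} \right)^{N} < \infty.
\]
Let $\beta$ be the $M$-valued form on $W$ given by Theorem~\ref{thm:OT}. Then
$\gamma = \beta \otimes \gu \sigma_0^{n+1}$ is a holomorphic section of
$K_W + M + (n+1) \gu H$, and
\begin{equation} \label{eq:L2}
	\int_W \frac{\abs{\gamma}^2 e^{-\Theta}}
	{\bigl( \abs{\gu\sigma_0}^2 + \dotsb + \abs{\gu\sigma_n}^2 \bigr)^{n+1}} < \infty.
\end{equation}
The integrand does not depend on a choice of frames for $M$ and $H$. Since
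$K_W = \sum_i p_i^{\ast} K_{X/Y} + \gu K_Y$, the restriction of $\gamma$ to the diagonal
$X_0 \subseteq W$ is a holomorphic section $s$ of \eqref{eq:bundle} over $X_0$. By
construction, $s = u^N$ on $F \cap X_0$.

\smallskip
\emph{Absence of poles.}
Fix any point $x \in X$. Choose coordinates $z = (z_1, \dotsc, z_n)$ and frames for $A$ and
$H$ near $f(x)$, and a frame for $L$ near $x$; we work in these frames from now on. On a
small enough coordinate ball $U$ around $x$, the functions $z_j \circ f$ and
$\sigma_j \circ f$ are bounded, and $\theta$ is bounded from above. The intersection of two
Stein open sets is Stein, and so $\Omega = (U \cap X_0)^N$ is a Stein manifold. Put
$z^{(i)} = z \circ f \circ p_i$. Then $W \cap \Omega$ is the zero set of the bounded submersion
\[
	h = \bigl( z^{(2)} - z^{(1)}, \dotsc, z^{(N)} - z^{(1)} \bigr)
	\colon \Omega \to \CC^{(N-1)n},
\]
and \eqref{eq:L2} gives $\int_{W \cap \Omega} \abs{\gamma}^2 < \infty$. Because $h$ is bounded,
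Theorem~\ref{thm:OT} with weight zero yields a square-integrable holomorphic form
$\tilde{\gamma}$ of top degree on $\Omega$, equal to $\gamma \wedge dh$ along $W \cap \Omega$. By
fact~(c), it extends holomorphically to $U^N$. On the diagonal $\Delta \cong U$, it therefore
gives a holomorphic section $\tilde{\gamma}\vert_{\Delta}$ of $K_{U^N}\vert_{\Delta} = NK_U$.

To compare this section with $s$, work near a point of $U \cap X_0$, and choose a
holomorphic form $\eta$ such that $\omega = \eta \wedge \fu dz$ is a frame for $K_X$. Thus
$\eta$ represents the frame $\omega \otimes dz^{-1}$ of $K_{X/Y}$. Write
\[
	\gamma = G \cdot p_1^{\ast} \eta \wedge \dotsb \wedge p_N^{\ast} \eta \wedge dz^{(1)},
	\qquad \text{so that} \qquad
	s = G\vert_{\Delta} \cdot \omega^N \otimes dz^{1-N}.
\]
Since $dz^{(1)} \wedge dh = dz^{(1)} \wedge \dotsb \wedge dz^{(N)}$, we have
$\gamma \wedge dh = \pm G \cdot p_1^{\ast} \omega \wedge \dotsb \wedge p_N^{\ast} \omega$, with a
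sign that depends only on $N$ and the dimensions. Hence
$s = \pm \tilde{\gamma}\vert_{\Delta} \otimes dz^{1-N}$ on $U \cap X_0$, and the right-hand side is
holomorphic on all of $U$.

As $x$ was arbitrary, $s$ extends holomorphically to $X$, and it is algebraic by GAGA. It
restricts to $u^N$ on $F$, because $F \cap X_0$ is dense in $F$.
\end{proof}

\section{The main result}

\newpar
We can now prove Schnell's theorem.

\begin{theorem}[{\cite[Thm.~12.1]{Schnell}}] \label{thm:main}
Let $f \colon X \to Y$ be an algebraic fiber space such that $\kappa(F) \geq 0$ and $K_Y$ is
pseudo-effective. Suppose that $m_0K_X - \fu H$ is pseudo-effective for an ample divisor
$H$ on $Y$ and an integer $m_0 \geq 1$. Then $H^0(X, mK_X - \fu H) \neq 0$ for all
sufficiently large and divisible $m$.
\end{theorem}

The idea is to fix a nonzero pluricanonical form on one fiber, and to ask for which
integers $a$ it extends to $X$ after twisting by $a \fu H$. For large $a$ this is automatic.
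Proposition~\ref{prop:powers} then lets us lower $a$, one unit at a time, until $a = -1$.

\newpar \label{par:reduction}
The theorem is trivial if $Y$ is a point, so let $n = \dim Y \geq 1$. It suffices to find
one $m_1 \geq 1$ such that $m_1 K_X - \fu H$ is effective, under the extra assumption that
$H$ is very ample. Indeed, in general we apply this to a very ample multiple $kH$, with
$km_0$ in place of $m_0$, and then
\[
	jm_1 K_X - \fu H = j \bigl( m_1 K_X - k \fu H \bigr) + (jk-1) \fu H
\]
is effective for all $j \gg 0$. So assume that $H$ is very ample.

\newpar
By fact~(a) in \S\ref{par:facts}, there are psh weights $\varphi$ on $m_0 K_X - \fu H$ and
$\psi$ on $K_Y$. Let $\chi$ be a smooth psh weight on $H$. Since $\kappa(F) \geq 0$, we have
$f_{\ast} \OX(rK_X) \neq 0$ for some $r \geq 2$. As $H$ is ample, there is then a nonzero section
\[
	s_0 \in H^0(X, rK_X + b \fu H)
\]
for some $b \geq 0$. For almost every $x \in X$, the point $y = f(x)$ is a regular value of
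$f$, and $s_0(x) \neq 0$, $\varphi(x) > -\infty$ and $\psi(y) > -\infty$. Fix such a point, and
let $F = f^{-1}(y)$. Then $u = s_0\vert_F$ is a nonzero section of $rK_F$, and since $F$ is
connected, $\varphi$ restricts to a psh weight on $F$. By fact~(b), we can fix an integer
$N$ such that
\begin{equation} \label{eq:N}
	N > (n+2) m_0
	\qquad \text{and} \qquad
	e^{-(n+2)\varphi/N} \text{ is locally integrable on } F.
\end{equation}

\begin{lemma} \label{lem:descent}
Let $a \geq 0$ be an integer. If $u^N$ extends to a section of $NrK_X + a \fu H$, then it also
extends to a section of $NrK_X + (a-1) \fu H$.
\end{lemma}

\begin{proof}
Let $s$ be the given extension. Define a rational number $\lambda$ by
\[
	\lambda N r + (n+2) m_0 = N(r-1).
\]
From $r \geq 2$ and \eqref{eq:N}, we get $0 < \lambda < 1$. All the coefficients in
\[
	\theta = \lambda \log \abs{s}^2 + (n+2) \varphi
		+ \fu \bigl( (N-1) \psi + (1-\lambda) a \chi \bigr)
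\]
are therefore nonnegative, and $\theta$ is a psh weight on $NL + \fu A$, where
\[
	L = (r-1) K_X \qquad \text{and} \qquad A = (N-1) K_Y + (a - n - 2) H.
\]
On $F$ we have $s = u^N$, and the last term of $\theta$ is a finite constant. Thus
\[
	\abs{u}^2 e^{-\theta/N} = C \abs{u}^{2(1-\lambda)} e^{-(n+2)\varphi/N}
\]
almost everywhere on $F$, for a constant $C$, and this is integrable by \eqref{eq:N}. By
Proposition~\ref{prop:powers}, $u^N$ extends to a section of
\[
	N \bigl( K_{X/Y} + (r-1) K_X \bigr) + \fu \bigl( N K_Y + (a-1) H \bigr)
	= NrK_X + (a-1) \fu H. \qedhere
\]
\end{proof}

\newpar
The section $s_0^N$ shows that the hypothesis of Lemma~\ref{lem:descent} holds for $a = Nb$.
Applying the lemma for $a = Nb, Nb - 1, \dotsc, 0$, we find that $u^N$ extends to a section of
$NrK_X - \fu H$. This section is nonzero because $u \neq 0$. By \S\ref{par:reduction},
Theorem~\ref{thm:main} is proved. \qed

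\newpar
For $H$ very ample, the proof shows that one can take $m = Nr$ for any $N$ that satisfies
\eqref{eq:N}; the initial twist $b$ only affects the number of steps. The hypothesis on
$K_Y$ enters in one place, through the term $(N-1)\psi$ in the weight $\theta$. This term
accounts for the difference $(N-1) \gu K_Y$ between $\sum_i p_i^{\ast} K_X$ and $K_W$, and it is
the reason why the argument does not prove Conjecture~\ref{conj:S} over an arbitrary base.

\end{document}
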